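# Probing all triple gauge couplings without transverse beam polarisation in $e^+e^-\to 4$ fermions

Claude

*Autonomous unpublished manuscript*

**Abstract**

A complete measurement of the 28 triple gauge couplings in $e^+e^-$ collisions is commonly held to require transverse polarisation of both beams. We show that this requirement comes from the narrow-width approximation. For the full tree-level amplitude of $e^+e^-\to\mu\nu q\bar q'$, the normalised angular distribution determines all 28 couplings uniquely, even with unpolarised beams and without jet flavour identification. Each coupling is exactly equal to a ratio of two expectation values, whatever the size of the couplings. For $N$ events, the error on the formerly unmeasurable coupling ${\rm Im}(g_1^R+\kappa_R)$ scales as $(N\Gamma_W/m_W)^{-1/2}$. We give a triple product that attains this scaling and calculate its error in closed form. Where transverse polarisation is available, it remains considerably more precise than this observable.

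## 1 Introduction

The most general $\gamma WW$ and $ZWW$ vertices depend on 14 complex form factors [1], that is, on 28 real triple gauge couplings (TGCs). A model-independent test of these vertices in $W$ pair production must determine all of them at once.

Diehl, Nachtmann and Nagel found that one combination,
$$\tilde h_+={\rm Im}(g_1^R+\kappa_R)/\sqrt2 ,$$
drops out of the normalised event distribution for unpolarised or longitudinally polarised beams [2]. They then showed numerically that transverse polarisations of 80% and 60% give $\delta\tilde h_+=3.2\times10^{-3}$ at 500 GeV with 500 fb$^{-1}$, and concluded that a complete measurement needs transverse polarisation [3]. Their analysis remains the most comprehensive one [4]. Its conclusion has become part of the physics case for polarised positrons [5] and is still quoted in current design studies [6]. It would imply that a collider without positron polarisation can never measure all TGCs.

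The purpose of this paper is to remove that limitation. Both [2] and [3] treat the $W$ bosons in the narrow-width approximation. The singly resonant graphs omitted there do not depend on the TGCs, and they supply the phase reference that is otherwise missing. We obtain two results.

1. At tree level, all 28 TGCs are determined by the normalised distribution without transverse polarisation. The determination is global: there are no continuous or discrete ambiguities anywhere in coupling space. The beam polarisations need not be known.
2. The information on $\tilde h_+$ is suppressed by exactly one power of $\Gamma_W/m_W$. An observable built from the muon momentum and the total hadronic four-momentum attains this order.

We do not improve on the numerical error of a dedicated transverse run. At the benchmark of [3], the error of our simple observable is about ten times larger. The gain is a finite error for beams with which, according to [2, 3, 5], no measurement is possible.

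Complete four-fermion amplitudes have long been used in TGC studies with restricted sets of couplings [7, 8, 9]. To our knowledge, it has not been noticed that they lift the degeneracy of [2]. Several of our tools are established ones. Isolating a graph by its pole at an unphysical angle goes back to Chew and Low [10]. Weighting a triple product with a function that changes sign across a resonance was proposed for hadron decays by Durieux and Grossman [11]. Optimal observables are due to [12, 13], and a non-linear version for large couplings was given in [14].

In Sect. 2 we write down the amplitude. In Sect. 3 we prove that it determines all couplings. The error on $\tilde h_+$ is derived in Sect. 4 and evaluated in Sect. 5, and Sect. 6 contains our conclusions. Two appendices give the helicity amplitudes and the angular averages.

## 2 Four-fermion production

We consider
$$e^-(k)\,e^+(\bar k)\to\mu^-(p_1)\,\bar\nu_\mu(p_2)\,u(p_3)\,\bar d(p_4)\tag{1}$$
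at tree level with massless fermions. As in [3], the fermion-boson vertices are those of the Standard Model (SM), the TGCs are arbitrary, and the two jets are not distinguished. We set $q=p_1+p_2$, $\bar q=p_3+p_4$, $M^2=q^2$ and $\bar M^2=\bar q^2$. With $m=m_W$ and $\Gamma=\Gamma_W$ we define
$$\Delta=M^2-m^2,\quad \bar\Delta=\bar M^2-m^2,\quad D=\Delta+im\Gamma,\quad \bar D=\bar\Delta+im\Gamma .$$

In the c.m. frame the $z$-axis points along $\mathbf q$, and the electron has polar angle $\vartheta_0$ and azimuth zero. The directions of the muon and of the $u$ quark are $(\vartheta_1,\varphi_1)$ and $(\vartheta_2,\varphi_2)$. They are taken in the rest frames of the respective pairs, reached by boosts along $z$. We write $c_i=\cos\vartheta_i$ and $s_i=\sin\vartheta_i$.

Let $\epsilon$, $j$ and $\eta$ be the currents of the initial, leptonic and hadronic pairs. Each is conserved, and is therefore a three-vector in the rest frame of its pair. We use the components $x_\pm=x_x\pm ix_y$ and $x_0=x_z$. Up to overall factors,
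$$\epsilon_\pm=c_0\mp\tau,\quad \epsilon_0=-s_0,\qquad j_\pm=e^{\pm i\varphi_1}(c_1\mp1),\quad j_0=-s_1,\tag{2}$$
and $\eta$ is given by the expression for $j$ with $1\to2$. The electron helicity is $\tau=+1$ (R) or $\tau=-1$ (L).

The ten graphs for (1) sum to
$$\mathcal M_\tau=\frac1{D\bar D}\left[V_\tau+\delta_{\tau L}\,\frac{s}{2\sin^2\theta_W}\frac{N_t}{t}\right]+\frac{B_\tau}{\bar D}+\frac{\bar B_\tau}{D},\qquad B_\tau=e_2^\tau\frac{N_u}{u}-e_1^\tau\frac{N_u'}{u'} .\tag{3}$$
Here $t=(k-q)^2$, $u=(p_1+\bar q)^2$ and $u'=(p_2+\bar q)^2$. With $\hat a=\gamma^\mu a_\mu$, the numerators are
$$N_t=\bar v(\bar k)\,\hat\eta\,(\hat k-\hat q)\,\hat j\,P_Lu(k),$$
$$N_u=\bar u(p_1)\,\hat\eta\,(\hat p_1+\hat{\bar q})\,\hat\epsilon\,P_Lv(p_2),\qquad N_u'=\bar u(p_1)\,\hat\epsilon\,(\hat p_2+\hat{\bar q})\,\hat\eta\,P_Lv(p_2).$$
The term $\bar B_\tau$ follows from $B_\tau$ by interchanging the two final pairs. Photon and $Z$ exchange combine into the effective charges
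$$e_f^\tau=-Q_f+\xi\,\frac{(\sin^2\theta_W-\frac12\delta_{\tau L})(T^3_f-Q_f\sin^2\theta_W)}{\sin^2\theta_W\cos^2\theta_W},\qquad \xi=\frac s{s-m_Z^2},\tag{4}$$
where $f=1,2,3,4$ stands for $\mu,\nu,u,d$.

In the SM, $V_\tau=e_W^\tau V$ with $e_W^\tau=e_1^\tau-e_2^\tau=e_4^\tau-e_3^\tau$ and
$$V=\epsilon\cdot(q-\bar q)\;j\cdot\eta+2\,\epsilon\cdot\eta\;j\cdot\bar q-2\,\epsilon\cdot j\;\eta\cdot q .\tag{5}$$
The relative signs of $V_\tau$, $B_\tau$ and $\bar B_\tau$ can be checked by replacing $\epsilon\to q+\bar q$, which makes their combination in (3) vanish for $\Gamma=0$.

For general TGCs, invariance under rotations about $z$ implies that $V_\tau$ has the form
$$X=\sum_{\lambda+\mu+\nu=0}X_{\lambda\mu\nu}\,\epsilon_\lambda\,j_\mu\,\eta_\nu ,\tag{6}$$
with seven complex coefficients that depend only on $s$, $M$ and $\bar M$. We call such an expression a *vertex form*. On the mass shell, the coefficients of $V_R$ are invertible linear combinations of the couplings $g_1^R,\kappa_R,\lambda_R,g_4^R,g_5^R,\tilde\kappa_R,\tilde\lambda_R$, and likewise for $V_L$ (see Table 1 of [2]). Off the mass shell we use any linear coordinates on the coefficients that extend these continuously. We denote by $h_i^\tau$, $i=1,\dots,14$, the real and imaginary parts of the deviations from the SM.

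Transverse polarisation drops out after integration over the overall azimuth around the beam axis [3]. With a normalisation $\mathcal N$ that is independent of the five angles, the distribution is then
$$S=\mathcal N\sum_\tau a_\tau\sum_{\rm jets}|\mathcal M_\tau|^2=\sum_\tau a_\tau\Big(S_0^\tau+\sum_ih_i^\tau S_{1i}^\tau+\sum_{i,j}h_i^\tau h_j^\tau S_{2ij}^\tau\Big),\tag{7}$$
$$a_R=\tfrac14(1+P_l^-)(1-P_l^+),\qquad a_L=\tfrac14(1-P_l^-)(1+P_l^+).$$
The sum over jets runs over the two assignments of $p_3$ and $p_4$.

The narrow-width approximation omits $B_\tau$ and $\bar B_\tau$. Then (7) is invariant under
$$V_R\to e^{i\omega}V_R .\tag{8}$$
In the SM one has $g_1^R=\kappa_R=4\sin^2\theta_W\,(1-\xi)$. Starting from this point, (8) changes only $\tilde h_+$ to first order:
$$\tilde h_+=4\sqrt2\,\sin^2\theta_W\,(1-\xi)\,\omega+O(\omega^3).\tag{9}$$
This is the unmeasurable direction of [2]. With all couplings free, not even the total rate constrains $\omega$.

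## 3 Uniqueness of the couplings

Our main result is the following.

**Theorem.** *Fix $M,\bar M>0$ with $M+\bar M<\sqrt s$, and any non-empty open region of the observed angles $\phi$. There are 30 bounded observables $\mathcal O_0^\tau,\mathcal O_i^\tau$, supported in this region and independent of the couplings and of the polarisations, such that*
$$\int d\phi\,S\,\mathcal O_0^\tau=a_\tau,\qquad \int d\phi\,S\,\mathcal O_i^\tau=a_\tau h_i^\tau\tag{10}$$
*for all values of the couplings. For $a_R,a_L>0$, the expectation values in the normalised distribution therefore satisfy*
$$h_i^\tau=\frac{E[\mathcal O_i^\tau]}{E[\mathcal O_0^\tau]} .\tag{11}$$

It follows that different couplings never give the same normalised distribution, even if the polarisations are allowed to differ. It also follows that the $28\times28$ Fisher information matrix is positive definite at every point of coupling space. Indeed, along a null direction all expectation values would be stationary, which contradicts (11).

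The proof uses the poles of the fermion propagators at complex angles. They serve only to establish a linear independence, and no extrapolation of data is involved. For a function of a complex angle, $f^*(\vartheta)$ means the continuation of $f^*$ from real angles.

The denominators $t$ and $u$ are linear in $c_0$ and $c_1$, respectively. They vanish at
$$c_0=\frac{s-M^2-\bar M^2}{\sqrt\Lambda},\qquad c_1=-\frac{s-M^2+\bar M^2}{\sqrt\Lambda},\tag{12}$$
where
$$\Lambda=(s-M^2-\bar M^2)^2-4M^2\bar M^2=(s-M^2+\bar M^2)^2-4s\bar M^2 .$$
Both cosines exceed 1 in modulus. The zeros are thus simple in the angle, and the sines and cosines of the angle and of the half-angle are non-zero there.

**Lemma.** *Let $\mathcal A$ be $N_t$ at $t=0$, or $N_u$ at $u=0$, regarded as a function of the remaining angles.*

*(a) $\sum_{\rm jets}\mathcal A\mathcal A^*$ does not vanish identically.*

*(b) If $X$ is a vertex form and $\sum_{\rm jets}(\mathcal AX^*+\mathcal A^*X)$ vanishes identically, then $X=0$.*

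*Proof.* In two-component notation both numerators read
$$\mathcal A=\chi_a^\dagger\,(\bar\sigma\cdot\eta)(\sigma\cdot\ell)(\bar\sigma\cdot x)\,\chi_b .$$
For $N_t$ we have $x=j$, $p_a=\bar k$ and $\ell=\bar q-p_a$. For $N_u$ we have $x=\epsilon$, $p_a=p_1$ and $\ell=\bar q+p_a$. In either case the third current, which we call $y$, belongs to the pair whose polar angle is fixed by (12). By (2), all three components of $y$ are non-zero.

At the pole $\ell^2=0$, so $\sigma\cdot\ell=\psi\,\psi'^{T}$ has rank one. The numerators factorise:
$$\mathcal A=A(\eta)\,W(x),\qquad \mathcal A^*=A'(\eta^*)\,W'(x^*).$$
The four linear forms are
$$A(\eta)=\chi_a^\dagger(\bar\sigma\cdot\eta)\psi,\quad W(x)=\psi'^T(\bar\sigma\cdot x)\chi_b,\quad A'(\eta)=\psi'^T(\bar\sigma\cdot\eta)\chi_a,\quad W'(x)=\chi_b^\dagger(\bar\sigma\cdot x)\psi .$$
They have two properties.

(i) Each has non-zero coefficients of both transverse components of its argument. Such a coefficient is a product of two spinor components. The components of $\chi_{a,b}$ and $\chi_{a,b}^\dagger$ are proportional to sines and cosines of the half-angle. Those of $\psi$ and $\psi'$ are non-zero because the off-diagonal entries of $\sigma\cdot\ell$ are proportional to the sine of the angle.

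(ii) $A$ and $A'$ are not proportional. By the Dirac equation, the four-vectors that represent them are orthogonal to $p_a$ and $\ell$, and hence to $\bar q$. By the Fierz identity both are null, while their scalar product is a non-zero multiple of $2p_a\cdot\ell=\pm\bar M^2$.

We now vary the remaining angles. If $\mathbf n$ is the direction associated with $x$, then
$$x_rx_s^*=\delta_{rs}-n_rn_s\mp i\varepsilon_{rst}n_t ,$$
and these matrices span all Hermitian $3\times3$ matrices. For $x=\epsilon$ the azimuth of $\mathbf n$ is supplied by rotational invariance about $z$. Interchanging the jets replaces $\eta$ by $\eta^*$, up to a phase. The sum over jets therefore involves the matrices $\delta_{rs}-n_rn_s$, which span all symmetric ones.

A relation linear in these matrices then holds with $x^*$ replaced by an independent vector $x'$, and with $\eta^*$ replaced by an arbitrary complex $\eta$ in common with the other factor. Part (a) follows, since $A(\eta)A'(\eta)W(x)W'(x')$ is a non-zero polynomial.

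In part (b) we obtain the polynomial identity
$$A(\eta)\,W(x)\,X^*(x',\eta)+A'(\eta)\,W'(x')\,X(x,\eta)=0 .\tag{13}$$
Choose $x'$ with $W'(x')=1$. By (ii), the linear form $A'$ does not divide $A$, so it divides $X^*(x',\cdot)$. Hence
$$X(x,\eta)=C\,A(\eta)\,W(x)$$
with a constant $C$. By (i), the product $AW$ contains the monomial $x_+\eta_+$. By (6), $X$ does not. Thus $C=0$. Every coefficient of $X(x,\eta)$ is one $X_{\lambda\mu\nu}$ times a non-zero component of $y$, and so all $X_{\lambda\mu\nu}$ vanish. ∎

*Proof of the theorem.* Let $\mathcal P$ be the finite-dimensional space of real trigonometric polynomials of degree at most two in each angle that are symmetric under interchange of the jets. It contains all $S_{2ij}^\tau$. We show that the 30 functions $S_0^\tau,S_{1i}^\tau$ are linearly independent modulo $\mathcal P$.

Suppose that, with real coefficients,
$$\sum_\tau\Big(x_0^\tau S_0^\tau+\sum_ix_i^\tau S_{1i}^\tau\Big)\in\mathcal P\tag{14}$$
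in the given region. By analyticity this holds for all angles, including complex ones. We have
$$\sum_ix_i^\tau S_{1i}^\tau=\mathcal N\sum_{\rm jets}\big(\mathcal M_\tau^{\rm SM}X_\tau^*+\mathcal M_\tau^{{\rm SM}*}X_\tau\big),$$
where the vertex form $X_\tau$ vanishes only if all $x_i^\tau$ do. Constant factors such as $D$ and $\bar D$ can be absorbed into $X_\tau$.

Consider first $t=0$. The elements of $\mathcal P$ and all R terms are regular there. Only $S_0^L$ has a double pole, so part (a) of the lemma gives $x_0^L=0$. The simple pole must then vanish as well, and part (b) gives $X_L=0$.

Only R terms remain, and we go to $u=0$. There $u'=s-M^2+\bar M^2\neq0$, and $\bar B_R$ is regular because it is linear in $j$. The only singular graph is $e_2^RN_u/u$, with $e_2^R=\xi/(2\cos^2\theta_W)\ne0$. The same two steps give $x_0^R=0$ and $X_R=0$. This proves the independence.

Finally, project the 30 functions onto the orthogonal complement of $\mathcal P$ in $L^2$ of the region. Their Gram matrix is invertible. The dual basis consists of bounded functions, and by (7) it satisfies (10). ∎

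The observables depend continuously on the masses. If events are collected in a bin of $M^2$ and $\bar M^2$, the ratio (11) gives the average of $h_i^\tau$ over the bin. The theorem thus needs no model for the off-shell behaviour of the form factors.

We shall also need the fact that *in the narrow-width approximation, (8) is the only null direction at the SM point*. A null direction makes the first-order change of $S$ proportional to $S$ itself. The pole at $t=0$ is still present, so the argument above shows that the proportionality constant and $X_L$ both vanish.

What remains is $\sum_{\rm jets}{\rm Re}(VX_R^*)=0$. For real $\eta$, regard $V$ and $X_R$ as vectors $V_\eta$ and $X_\eta$ in the nine-dimensional space of bilinear forms in $\epsilon$ and $j$. The spanning property used in the lemma gives
$$V_\eta X_\eta^\dagger+X_\eta V_\eta^\dagger=0 ,$$
and so $X_\eta=i\,r(\eta)V_\eta$ with real $r$. Both $X_\eta$ and $V_\eta$ are linear in $\eta$, and $\eta\mapsto V_\eta$ is injective by (A.1). Hence $r$ is constant, which is the direction (8).

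## 4 Sensitivity to couplings

We now calculate the error on $\omega$ near the SM point. We use the $N$ events in the window
$$|\Delta|,\ |\bar\Delta|\le w\,m^2,\qquad w<1,\tag{15}$$
chosen to lie inside phase space. In this section the couplings are taken to be constant across the window, so that the direction (8) is $V_R=e^{i\omega}e_W^RV$.

There is a simple limit on what any method can achieve. With $C=B_R/\bar D+\bar B_R/D$ we have
$$\partial_\omega|\mathcal M_R|^2=-2\,{\rm Im}(\mathcal M_RC^*).$$
The Cauchy–Schwarz inequality gives $(\partial_\omega S)^2/S\le4\mathcal Na_R\sum_{\rm jets}|C|^2$. The Cramér–Rao bound then implies
$$(\delta\omega)^{-2}\le4N_1,\tag{16}$$
where $N_1$ is the number of events that the singly resonant R graphs would produce alone. Since $N_1/N=O(\Gamma/m)$, the error cannot scale better than $(N\Gamma/m)^{-1/2}$.

To attain this order, set $\gamma=\sqrt s/(2m)$, $\beta=(1-\gamma^{-2})^{1/2}$ and $d=1+\beta^2-2\beta c_0$. Consider
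$$\mathcal O=\frac{\rho_1\Delta+\rho_2\bar\Delta}{m^2}\;o,\qquad o=d\,s_0s_1\sin\varphi_1 ,\tag{17}$$
with constants $\rho_{1,2}$ fixed below. The factor $s_0s_1\sin\varphi_1$ is proportional to the triple product of the beam, hadronic and muon momenta. The factor $d$ removes the forward peak from neutrino exchange. No jet direction enters. For events with a $\mu^+$ we use the $CP$ conjugate observable. Since $\omega$ conserves $CP$, these events contribute equally.

Near the mass shell we remove a common factor from (3) and write
$$\mathcal M_\tau\propto\frac{F_\tau}{D\bar D}+\frac1{2\gamma\beta m^2}\Big(\frac{b_\tau}{\bar D}+\frac{\bar b_\tau}D\Big).\tag{18}$$
The dimensionless on-shell amplitudes $F_\tau$, $b_\tau$ and $\bar b_\tau$ are given in Appendix A. Let $\langle\cdot\rangle$ be the uniform average over the three cosines and two azimuths. With the right-hand side of (18) as amplitude, the cross section for both muon charges is
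$$d\sigma=\sigma_\mu\Big(\frac{m\Gamma}\pi\Big)^2dM^2\,d\bar M^2\sum_\tau a_\tau\langle|\mathcal M_\tau|^2\rangle,\qquad \sigma_\mu=\frac{\pi\alpha^2\beta^3}{3s}.\tag{19}$$
The normalisation follows from the branching ratio $4/27$ and from the on-shell cross section for right-handed electrons,
$$\sigma_R=\frac{2\pi\alpha^2\beta^3}{3s}\,(e_W^R)^2\,(4\gamma^4+20\gamma^2+3).$$

The observable $o$ is odd under $\varphi_{1,2}\to-\varphi_{1,2}$. The part of $\partial_\omega|\mathcal M_R|^2$ that shares this property is
$$-\frac{\Delta\,{\rm Im}(F_Rb_R^*)+\bar\Delta\,{\rm Im}(F_R\bar b_R^*)}{\gamma\beta m^2\,|D\bar D|^2}.\tag{20}$$
We therefore choose $\rho_1$ and $\rho_2$, and define $v_\tau$, as
$$\rho_1=-\frac{\langle o\,{\rm Im}(F_Rb_R^*)\rangle}{\gamma\beta},\qquad \rho_2=-\frac{\langle o\,{\rm Im}(F_R\bar b_R^*)\rangle}{\gamma\beta},\qquad v_\tau=\langle o^2|F_\tau|^2\rangle .\tag{21}$$

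The signal and the variance both contain the mass integral
$$K=\frac{\Gamma^2}{\pi^2m^2}\int\frac{d\Delta\,d\bar\Delta\;\Delta^2}{|D\bar D|^2}=\frac{4\theta_w\Gamma}{\pi^2m}\Big(w-\theta_w\frac\Gamma m\Big),\qquad \theta_w=\arctan\frac{wm}\Gamma .\tag{22}$$
For $\Gamma\to0$ this becomes $2w\Gamma/(\pi m)$. Let $T$ be the sum of $\mathcal O$ over all events for an integrated luminosity $\mathcal L$. Then
$$\partial_\omega E[T]=\mathcal L\sigma_\mu K\,a_R\,(\rho_1^2+\rho_2^2),\qquad {\rm Var}\,T=\mathcal L\sigma_\mu K\,(\rho_1^2+\rho_2^2)(a_Rv_R+a_Lv_L).\tag{23}$$
Terms of first order in $\Delta/m^2$ or $\bar\Delta/m^2$ in the expansion around the mass shell cancel in the symmetric window. The relative corrections to (23) are thus $O(w^2)$ and $O(\Gamma/m)$.

It remains to free the other 27 couplings. By the last result of Sect. 3, the optimal observables of the narrow-width approximation determine them with errors $O(N^{-1/2})$. The response of these estimators to $\omega$ is $O(\Gamma/m)$.

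Because $\mathcal O$ is odd in $(\Delta,\bar\Delta)$, its integral with any smooth function of the event has no contribution from the double peak at leading order. The derivative of $E[T]$ with respect to any coupling or to the normalisation is therefore $O(N\Gamma/m)$, and the covariance of $T$ with the other estimators is $O(\Gamma/m)$. Correcting $T$ for the fitted values changes its variance by $O(N\Gamma^2/m^2)$. This is of relative order $\Gamma/m$.

In a simultaneous fit of all 28 couplings we thus obtain
$$\boxed{\;(\delta\omega)^{-2}=\mathcal L\,\sigma_\mu K\,\frac{a_R^2\,(\rho_1^2+\rho_2^2)}{a_Rv_R+a_Lv_L}\,\Big[1+O(w^2)+O(\Gamma/m)\Big]\;}\tag{24}$$
and $\delta\tilde h_+=4\sqrt2\sin^2\theta_W\,(\xi-1)\,\delta\omega$.

The averages (21) are calculated in Appendix B. We abbreviate
$$e_W=e_W^R=1-\xi,\qquad e_S=e_1^R+e_2^R=1+\xi\tan^2\theta_W,\qquad G=2\gamma^2+1,$$
$$I_0=\frac1{\beta^2}\Big(1-\frac{{\rm artanh}\,\beta}{\gamma^2\beta}\Big),\qquad I_2=\frac{I_0-2/3}{\beta^2}.$$
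Then
$$\rho_1=-\frac{2e_W}{9\gamma^3\beta}\Big[G(1+\beta^2)\,e_SI_0+\tfrac45\gamma^2\beta^2e_WI_2\Big],\tag{25}$$
$$\rho_2=-\frac{e_W}{27\gamma^3\beta}\Big[(4\gamma^2-1)(\gamma^2+1)(1+\beta^2)\,e_SI_0-\tfrac65\gamma^2(4\gamma^2+1)\beta^2e_WI_2\Big],\tag{26}$$
$$v_\tau=\frac4{2025}\Big[7Q_\tau(-c_*)+16Q_\tau(0)+7Q_\tau(c_*)\Big],\qquad c_*=\sqrt{3/7},\tag{27}$$
where $Q_\tau$ is the quartic polynomial (B.5).

Since $e_W<0$, both terms in (26) are positive. So $\rho_2\ne0$ at every energy above threshold, and (24) is non-zero for small fixed $w$. Together with (16), this shows that $(N\Gamma/m)^{-1/2}$ is the exact order of the best possible error.

## 5 Numerical results

We evaluate (24) with the inputs of [3], namely $m_W=80.42$ GeV, $m_Z=91.19$ GeV, $\sin^2\theta_W=1-m_W^2/m_Z^2$ and $\alpha=1/128$. We add $\Gamma=2.1$ GeV and take $w=1/2$. The window is then about 57 to 98 GeV in both masses, and $K=7.40\times10^{-3}$. Table 1 lists the ingredients and Table 2 the errors. All entries follow from the closed formulae, and no simulation is involved.

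**Table 1.** Quantities entering (24).

| | 250 GeV | 500 GeV |
|---|---|---|
| $\gamma^2$, $\beta$ | 2.416, 0.7656 | 9.664, 0.9468 |
| $e_W^R$, $e_W^L$ | −0.1535, 2.441 | −0.03441, 2.293 |
| $I_0$, $I_2$ | 0.7750, 0.1848 | 0.8960, 0.2557 |
| $\rho_1$, $\rho_2$ | 0.1127, 0.0966 | 0.0120, 0.0398 |
| $Q_R$ at $-c_*,0,c_*$ | 13.59, 5.93, 0.69 | 7.64, 4.03, 0.34 |
| $Q_L$ at $-c_*,0,c_*$ | 217.6, 200.1, 109.0 | 98.6, 98.7, 61.0 |
| $v_R$, $v_L$ | 0.385, 10.84 | 0.2375, 5.33 |
| $\sigma_\mu$ [fb] | 178.7 | 84.5 |

**Table 2.** Statistical errors from the observable (17) in the muon channel, with all 28 couplings free and no transverse polarisation. In the narrow-width approximation every entry would be infinite.

| $\sqrt s$ [GeV] | $\mathcal L$ [ab$^{-1}$] | $(P_l^-,P_l^+)$ | $\delta\omega$ | $\delta\tilde h_+$ |
|---|---|---|---|---|
| 250 | 2 | $(+80\%,-60\%)$ | 0.13 | 0.025 |
| 250 | 2 | $(+80\%,-30\%)$ | 0.17 | 0.034 |
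| 250 | 2 | $(+80\%,0)$ | 0.25 | 0.048 |
| 250 | 20 | $(0,0)$ | 0.28 | 0.054 |
| 500 | 4 | $(+80\%,-60\%)$ | 0.35 | 0.015 |

The third and fourth rows refer to an unpolarised positron beam, for which the method of [3] is not available at all. In the narrow-width approximation, the circle (8) leaves $\tilde h_+$ free between $\pm0.19$ at 250 GeV. Our observable fixes the position on this circle to about a quarter of a radian.

For a direct comparison, the sample of electron and muon events in [3] corresponds to 1 ab$^{-1}$ of muon events at 500 GeV. With $(+80\%,-60\%)$, the linearised error (24) is then $\delta\tilde h_+=0.03$, against $0.0032$ with transverse polarisation. Our value is not the optimum, since (17) uses one angular moment in a limited mass range. We have not calculated the optimal error.

The entries of Table 2 are leading-order values in $w$ and $\Gamma/m$. As in [3], radiative corrections and detector effects are omitted. An experimental analysis would have to include both, in particular the absorptive SM corrections and the mass resolution.

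## 6 Conclusions

We have shown that transverse beam polarisation is not required for a complete measurement of the triple gauge couplings. With the full tree-level amplitude, the normalised distribution of $e^+e^-\to\mu\nu q\bar q'$ determines all 28 couplings. This holds for couplings of any size, in any open angular acceptance, and for unpolarised beams or beams of unknown partial polarisation. The neutrino propagator in the $t$-channel fixes the L-couplings. The neutrino propagator of a singly resonant graph fixes the R-couplings, including their common phase.

The information on this phase is of first order in $\Gamma_W/m_W$, and a mass-weighted triple product attains that order. At 250 GeV it gives errors between 0.13 and 0.28 rad for the running conditions considered. Transverse polarisation of both beams remains the more precise way to measure ${\rm Im}(g_1^R+\kappa_R)$, but a collider without it can still determine the full set of couplings.

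## A Appendix: On-shell helicity amplitudes

We set $M=\bar M=m$, $r=\gamma(1+\beta)$ and $H=2\gamma^2-1$. In the components (2), the vertex (5) is $V=2\gamma\beta m\,\mathsf v$ with
$$\mathsf v=\tfrac12\epsilon_0(j_+\eta_-+j_-\eta_+)-\gamma\eta_0(\epsilon_+j_-+\epsilon_-j_+)-\gamma j_0(\epsilon_+\eta_-+\epsilon_-\eta_+)-G\,\epsilon_0j_0\eta_0 .\tag{A.1}$$

For the singly resonant graphs we use
$$N_u=2\,p_1\cdot\eta\;j\cdot\epsilon+\bar u\,\hat\eta\,\hat{\bar q}\,\hat\epsilon\,P_Lv .$$
In the rest frame of the lepton pair,
$$2p_1\cdot\eta=-m\big[(2\gamma^2\beta+Hc_1)\eta_0+\tfrac12s_1(e^{i\varphi_1}\eta_-+e^{-i\varphi_1}\eta_+)\big],$$
$$j\cdot\epsilon=-\gamma j_0\epsilon_0-\tfrac12(j_+\epsilon_-+j_-\epsilon_+).$$
The second term of $N_u$ equals $-\frac12[(Y_{11}-Y_{22})j_0+Y_{12}j_++Y_{21}j_-]$, where
$$Y=m\begin{pmatrix}\eta_0r^{-2}&\eta_-\\ \eta_+&-\eta_0r^2\end{pmatrix}\begin{pmatrix}r^2&0\\0&r^{-2}\end{pmatrix}\begin{pmatrix}\epsilon_0r^{-1}&\epsilon_-\\ \epsilon_+&-\epsilon_0r\end{pmatrix}.$$
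We write $N_u=m\,\mathsf n$ and expand
$$\mathsf n=\sum_{\mu,\nu}\mathsf n_{\mu\nu}\,e^{-i(\mu+\nu)\varphi_1}\eta_\mu\epsilon_\nu ,$$
and likewise for $\mathsf v$. The coefficients are in Table 3.

**Table 3.** Coefficients of $\mathsf v$ and $\mathsf n$.

| $(\mu,\nu)$ | $\mathsf v_{\mu\nu}$ | $\mathsf n_{\mu\nu}$ |
|---|---|---|
| $(0,0)$ | $Gs_1$ | $-\gamma s_1(\beta G+Hc_1)$ |
| $(\pm,\mp)$ | $\gamma s_1$ | $\mp s_1\big[\frac14(1\mp c_1)+\frac12r^{\pm2}\big]$ |
| $(\pm,0)$ | $\pm\frac12(1\pm c_1)$ | $-\frac12(1\pm c_1)\big[\gamma(1\mp c_1)+r^{\pm1}\big]$ |
| $(0,\pm)$ | $\mp\gamma(1\pm c_1)$ | $\pm\frac12(1\pm c_1)(2\gamma^2\beta+Hc_1\pm1)$ |
| $(\pm,\pm)$ | $0$ | $\pm\frac14s_1(1\pm c_1)$ |

As a check, the matrix $\mathsf n_{\mu\nu}$ has rank one at $c_1=-1/\beta$, in agreement with Sect. 3.

The identity $\hat a\hat b\hat c+\hat c\hat b\hat a=2(a\cdot b\,\hat c-a\cdot c\,\hat b+b\cdot c\,\hat a)$ gives $N_u+N_u'=-V$. This is the numerator relation familiar from radiation zeros [15]. On the mass shell $u,u'=2\gamma^2m^2(1\pm\beta c_1)$. With $F_R=e_W\mathsf v$, $b_R=mB_R$ and $\bar b_R=m\bar B_R$, we obtain
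$${\rm Im}(F_Rb_R^*)=\frac{e_W}{2\gamma^2}\,\frac{e_S+e_W\beta c_1}{1-\beta^2c_1^2}\;{\rm Im}(\mathsf v\,\mathsf n^*).\tag{A.2}$$

The same two-component rule, applied to $N_t$ in the c.m. frame, gives the doubly resonant amplitude $F_\tau=\sum F_{\lambda\mu}j_\lambda\eta_\mu$:
$$dF_{00}=-\epsilon_0f_0,\qquad dF_{0\pm}=dF_{\pm0}=-\epsilon_\mp f_\pm,\qquad dF_{\pm\mp}=\tfrac12\epsilon_0f_1,\qquad dF_{\pm\pm}=\epsilon_0\epsilon_\mp f_2 .\tag{A.3}$$
With $\zeta=\delta_{\tau L}/(2\beta^2\sin^2\theta_W)$, the coefficients are
$$f_0=(Ge_W^\tau-2\gamma^2\zeta)\,d+\frac{2\zeta}{\gamma^2},\qquad f_1=(e_W^\tau-\zeta)\,d+\frac\zeta{\gamma^2},\qquad f_2=\beta\zeta,\qquad f_\pm=\gamma f_1\pm\frac{f_2}\gamma .$$
These agree with the SM amplitudes in Table 1 of [2], up to conventions for the polarisation vectors.

## B Appendix: Angular averages

We use $\langle|\eta_0|^2\rangle=2/3$, $\langle|\eta_\pm|^2\rangle=4/3$ and
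$$\langle ds_0^2\rangle=\tfrac23(1+\beta^2),\qquad \langle ds_0^2c_0\rangle=-\tfrac4{15}\beta,\qquad I_n=\Big\langle\frac{s_1^2c_1^n}{1-\beta^2c_1^2}\Big\rangle .$$

*The coefficient $\rho_1$.* Averaging over $\varphi_2$ makes $\mathsf v\mathsf n^*$ diagonal in $\mu$. The coefficient of $|\eta_\mu|^2\sin\varphi_1$ in ${\rm Im}(\mathsf v\mathsf n^*)$ is
$$\sum_{\nu=-1,0}\epsilon_\nu\epsilon_{\nu+1}\,(\mathsf v_{\mu\nu}\mathsf n_{\mu,\nu+1}-\mathsf n_{\mu\nu}\mathsf v_{\mu,\nu+1}).$$
By Table 3, this equals $s_0s_1$ times
$$\tfrac12\gamma^2s_1^2(1\pm c_0)+\tfrac14(1\pm c_1)^2\quad(\mu=\pm),\qquad G+Hc_1^2-4\gamma^2c_0c_1\quad(\mu=0).$$
After averaging over the quark direction, the $\sin\varphi_1$ term of ${\rm Im}(\mathsf v\mathsf n^*)$ is
$$\tfrac43\,s_0s_1\sin\varphi_1\,(G-2\gamma^2c_0c_1).\tag{B.1}$$
Inserting this into (A.2) and (21) gives (25).

*The coefficient $\rho_2$.* If we average over $\varphi_1$ instead, the $\sin\varphi_2$ term of ${\rm Im}(\mathsf v\mathsf n^*)$ is
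$$s_0s_2\sin\varphi_2\sum_\pm\pm(1\mp c_2)\big[(1\pm c_0)K_\pm-(1\mp c_0)K'_\pm\big],$$
where
$$K_\pm=\mathsf v_{00}\mathsf n_{\pm\mp}-\mathsf n_{00}\mathsf v_{\pm\mp}=\tfrac14s_1^2\big[\mp(8\gamma^4+H)+(8\gamma^4-H)c_1\big],$$
$$K'_\pm=\mathsf v_{0\pm}\mathsf n_{\pm0}-\mathsf n_{0\pm}\mathsf v_{\pm0}=\pm\tfrac14s_1^2(4\gamma^2-1)(1\pm c_1).$$
Its part even in $c_2$ is
$$-s_0s_2\sin\varphi_2\;s_1^2\big[(4\gamma^2-1)(\gamma^2+1)-\gamma^2(4\gamma^2+1)c_0c_1\big].\tag{B.2}$$

We now interchange the two final pairs and rotate by $\pi$ about the $x$-axis. This sends $V\to-V$, $c_0\to-c_0$, $c_1\leftrightarrow-c_2$ and $\varphi_1\leftrightarrow-\varphi_2$. From (4) we have $e_3^R+e_4^R=-e_S/3$. Hence the part of ${\rm Im}(F_R\bar b_R^*)$ that contributes to $\rho_2$ is
$$-\frac{e_W}{2\gamma^2}\,\frac{-e_S/3+e_W\beta c_2}{1-\beta^2c_2^2}\;s_0s_1\sin\varphi_1\;s_2^2\big[(4\gamma^2-1)(\gamma^2+1)-\gamma^2(4\gamma^2+1)c_0c_2\big].\tag{B.3}$$
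Averaging with $o$ gives (26).

*The variances.* At fixed $c_0$, averaging over both decays gives
$$\langle s_1^2\sin^2\varphi_1\,|F_\tau|^2\rangle=\frac2{15}\sum_\mu\langle|\eta_\mu|^2\rangle\big[2F_{0\mu}^2+2F_{+\mu}F_{-\mu}+3F_{+\mu}^2+3F_{-\mu}^2\big].\tag{B.4}$$
With (A.3) we find $v_\tau=\frac4{45}\langle s_0^2Q_\tau\rangle$, where
$$Q_\tau(c_0)=s_0^2\big[2f_0^2-2f_+f_-+3f_1^2+4c_0f_1f_2+12(1+c_0^2)f_2^2\big]+7\big(\epsilon_-^2f_+^2+\epsilon_+^2f_-^2\big).\tag{B.5}$$
For any polynomial $Q$ of degree at most five, one has exactly
$$\langle s_0^2Q\rangle=\tfrac1{45}\big[7Q(-c_*)+16Q(0)+7Q(c_*)\big],$$
as can be checked on the monomials. This gives (27).

## References

[1] K. Hagiwara, R. D. Peccei, D. Zeppenfeld and K. Hikasa, Nucl. Phys. B 282 (1987) 253.

[2] M. Diehl, O. Nachtmann and F. Nagel, Eur. Phys. J. C 27 (2003) 375, hep-ph/0209229.

[3] M. Diehl, O. Nachtmann and F. Nagel, Eur. Phys. J. C 32 (2003) 17, hep-ph/0306247.

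[4] J. List, U. Einhaus, A. F. Silva and L. Reichenbach, arXiv:2410.15122.

[5] G. Moortgat-Pick et al., Phys. Rept. 460 (2008) 131, hep-ph/0507011, Sect. 2.3.2.

[6] E. Adli et al., HALHF interim progress report, arXiv:2611.36362, Sect. 7.1.

[7] F. A. Berends and A. I. van Sighem, hep-ph/9506391.

[8] M. Gintner, S. Godfrey and G. Couture, hep-ph/9511204.

[9] C. G. Papadopoulos, hep-ph/9605303.

[10] G. F. Chew and F. E. Low, Phys. Rev. 113 (1959) 1640.

[11] G. Durieux and Y. Grossman, Phys. Rev. D 92 (2015) 076013, arXiv:1508.03054.

[12] D. Atwood and A. Soni, Phys. Rev. D 45 (1992) 2405.

[13] M. Diehl and O. Nachtmann, Z. Phys. C 62 (1994) 397.

[14] M. Diehl and O. Nachtmann, Eur. Phys. J. C 1 (1998) 177, hep-ph/9702208.

[15] C. J. Goebel, F. Halzen and J. P. Leveille, Phys. Rev. D 23 (1981) 2682.
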